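\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fano}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lines in supersingular quartics via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degtyarev proved that a smooth supersingular quartic surface has either $40$
or at most $32$ lines in characteristic~$2$, and $112$, $58$, or at most $52$
lines in characteristic~$3$, and he classified the large configurations. We
reprove these results, classification included, without machine computation.
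The main tool is a set of linear relations between the number of lines and
the numbers of short vectors in the dual of the N\'eron--Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $X\subset\PP^3$ is a smooth quartic surface over an
algebraically closed field of characteristic $p=2$ or~$3$, and $N$ is the
number of lines in~$X$.

\subsection{Motivation}
In all other characteristics the sharp bound on the number of lines is~$64$
\cite{Segre,RS64}, and the complex quartics with more than $52$ lines are
listed in~\cite{DIS}. Rams and Sch\"utt showed that $N\le64$ if $p=2$
\cite{RS2}, and that $N\le112$ if $p=3$, with equality for the Fermat quartic
only~\cite{RS3}. Degtyarev~\cite{Degt} then found all large configurations of
lines in supersingular quartics, and Veniani~\cite{Veniani} gave equations
for those with $58$ lines.

The proof in~\cite{Degt}, the only one known to us, examines the genus one
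pencils on~$X$ type by type. It needs a separate study of configurations
without triangles, and in both characteristics it depends on computer
enumerations of lattice extensions.

We count all lines at once, as a coefficient of a modular form. If $p=2$ and
$X$ is supersingular, has Artin invariant~$\sigma$, and contains a line, this
gives
\begin{equation}\label{eq.bounds}
2^{9-\sigma}-24\le N\le 24+2^{7-\sigma}.
\end{equation}
Hence $\sigma\ge3$, with $N=40$ for $\sigma=3$ and $N\le32$ for $\sigma\ge4$.
(The inequality $\sigma\ge3$ was observed in the computations
of~\cite{Degt}; see~\cite{TY} for an analogue in degree~$2$.) If $p=3$, the
main term of the count is $31+3^{5-\sigma}$, which accounts for $112$
and~$58$. In the extremal cases the correction terms almost vanish, and this
reduces the classification to checks that can be done by hand.

\subsection{Principal results}
A \emph{plane} is a quadruple of coplanar lines. A line has \emph{type}
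$(\mu,\nu)$ if it lies in $\mu$ planes and meets $\nu$ further lines; its
\emph{valency} is $3\mu+\nu$. The \emph{pencil structure} is the list of the
types of all lines, with multiplicities written as exponents. Let
$\Fano\subset\NS(X)$ be generated by the lines and the hyperplane class.
Supersingular means that $\rank\NS(X)=22$. We prove the three theorems
of~\cite{Degt}.

\begin{theorem}[see \S\ref{proof.2}]\label{th.2}
Let $p=2$ and let $X$ be supersingular with $N>32$. Then $N=40$, $\sigma=3$,
and there is at most one configuration for each row below, and no other:
\[
\begin{array}{lc}
\text{pencil structure}&\rank\Fano\\\hline
(2,6)^{40}&22\\
(2,6)^{40}&21\\
(4,0)^4(2,6)^{36}&22\\
(4,0)^8(2,6)^{32}&20\\
(4,0)^{40}&16
\end{array}
\]
\end{theorem}

\begin{theorem}[see \S\ref{proof.3}]\label{th.3}
Let $p=3$ and let $X$ be supersingular with $N>52$. Then the lines form one
of exactly four configurations:
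\[
\begin{array}{cclc}
N&\sigma&\text{pencil structure}&\rank\Fano\\\hline
112&1&(10,0)^{112}&22\\
58&2&(10,0)^2(1,9)^{54}(1,0)^2&22\\
58&2&(10,0)^1(4,6)^{27}(4,0)^{12}(1,9)^{18}&22\\
58&2&(7,0)^2(4,6)^{18}(3,6)^{36}(1,9)^2&21
\end{array}
\]
In the first case $X$ is the Fermat quartic. The value $N=52$ also occurs for
a supersingular quartic.
\end{theorem}

\begin{theorem}[see \S\ref{S.ordinary}]\label{th.ordinary}
If $X$ is not supersingular, then $N\le60$.
\end{theorem}

\subsection{Contents of the paper}
Section~\ref{S.lattices} fixes the notation, and \S\ref{S.theta} contains the
counting identities. Theorems \ref{th.2} and~\ref{th.3} are proved in
\S\ref{S.2} and~\S\ref{S.3}. Theorem~\ref{th.ordinary} is deduced
from~\cite{DIS}, as it is in~\cite{Degt}. No result of~\cite{Degt} is used.

Several ideas are borrowed. Studying a lattice through its theta series with
harmonic coefficients is Venkov's method \cite[Chapter~18]{CS}. Pairing a
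vector valued form with forms of the dual type is the device
of~\cite{Borcherds}, and forms of the same weight $21/2$ count lines in
pencils of complex quartics in~\cite{MP}. Section~\ref{S.2} rests on Elkies'
lattices with long shadows~\cite{Elkies}; for an earlier use of Niemeier
lattices in line counting see~\cite{Degt.sextics}. The description of a
pencil of type $(10,0)$ by a ternary code in \S\ref{s.30}
follows~\cite{Degt}.

\section{Lattices and lines}\label{S.lattices}

\subsection{Polarized lattices}\label{s.polarized}
A \emph{polarized lattice} is an even lattice $S$ of signature $(1,21)$ with
a vector $h$ of square~$4$ such that
\begin{itemize}
\item $px\in S$ and $px^2\in2\Z$ for all $x\in S^\vee$, and $D:=S^\vee/S$ has
order $p^{2\sigma}$;
\item the \emph{degree} $\deg x:=x\cdot h$ takes the value $1$ on~$S$.
\end{itemize}
A \emph{line} is a vector of $S$ of square $-2$ and degree~$1$. We call $S$
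\emph{admissible} if it has no vector with $(x^2,\deg x)=(-2,0)$ or $(0,2)$.

If $X$ is supersingular and contains a line, then $\NS(X)$ is a polarized
lattice \cite{Artin,RuSh}. By the Riemann--Roch theorem it is admissible, and
its lines are the lines of~$X$. Conversely, for $1\le\sigma\le10$ the lattice
$S$ is determined by $(p,\sigma)$ and is the N\'eron--Severi lattice of a
$K3$-surface~\cite{RuSh}. If $p=3$ and $S$ is admissible, then $\pm h$, made
nef by reflections, embeds this surface as a smooth quartic~\cite{SD}.

Let $\bar x$ be the projection of $x$ to $h^\perp\otimes\R$, equipped with the
Euclidean product
\[
\langle\bar x,\bar y\rangle=\tfrac14\deg x\deg y-x\cdot y .
\]
The \emph{norm} is $|\bar x|^2$. Put $K:=S\cap h^\perp$. Then $K^\vee$ is the
projection of~$S^\vee$, and the class and degree of~$x$ identify $K^\vee/K$
with $D\oplus\Z/4$.

\subsection{Lines}\label{s.lines}
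Let $S$ be admissible. The squares of $l\pm l'$ show that distinct lines have
$l\cdot l'=0$ or~$1$; in the latter case they \emph{meet}. If $l_1,l_2,l_3$
meet pairwise, then $h-l_1-l_2-l_3$ is a line. These four form a plane, and
any other line meets exactly one of them. For a line $l$ of type $(\mu,\nu)$
the vector $F=h-l$ is isotropic, and the lines meeting $l$ span
$\mu A_2\oplus\nu A_1$ in the definite lattice $F^\perp/F$. Thus
$2\mu+\nu\le20$ and $\val l\le30$, with equality for type $(10,0)$ only.
With $s:=\sum_l\bar l$ we have
\begin{equation}\label{eq.val}
\val l=2+\tfrac14N-\langle\bar l,s\rangle .
\end{equation}
Let $Q$ be the operator $v\mapsto\sum_l\langle v,\bar l\rangle\bar l$. The
next lemma is the standard bound for two-distance sets~\cite{DGS}; its use
for lines goes back to Elkies.

\begin{lemma}\label{lem.span}
If $N\ge47$, the vectors $\bar l$ span at least $17$ dimensions. If $N=112$,
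then $Q=12$.
\end{lemma}

\begin{proof}
Sum $(g-\frac14)(g+\frac34)$, where $g=\langle\bar l,\bar l'\rangle$, over all
ordered pairs of lines. Only the diagonal contributes, so
$\tr Q^2+\frac12|s|^2-\frac3{16}N^2=6N$. If $n=\rank Q$, then
$n\tr Q^2\ge(\tr Q)^2=(\frac94N)^2$. Hence $N(27-n)\le32n$, and equality
forces $Q$ to be scalar on its image.
\end{proof}

\section{Theta series}\label{S.theta}

In this section $S$ need not be admissible. We assume only the following.
\begin{itemize}
\item[(H)] $S$ has no isotropic vector of degree~$2$, and in $S^\vee$ one has
$x^2<0$ if $\deg x=1$ and $x^2\le0$ if $\deg x=2$.
\end{itemize}
Let $\rho$, $N$, $N_2$ count the vectors of $S$ of square $-2$ and degree $0$,
$1$,~$2$. Let $R_j$, $U_j$, $V_j$ be the sets of vectors of $S^\vee$ of square
$-2j/p$ and degree $0$, $1$,~$2$, and let $r_j$, $u_j$, $v_j$ be their
cardinalities. We write $r_j(\gamma)$, etc., for the number of such vectors
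in a class $\gamma\in D$. Note that $r_0=1$ and $u_0=0$. The involutions
$x\mapsto-x$ and $x\mapsto h-x$ show that $r_j$ (for $j>0$) and $v_j$ are even.

\subsection{The modular forms}
Put $\ee(z)=e^{2\pi iz}$ and $q=\ee(\tau)$. Recall the weak Jacobi forms
\cite[\S9]{EZ}
\begin{align*}
\phi_{-2,1}&=(\zeta-2+\zeta^{-1})
 +(-2\zeta^2+8\zeta-12+8\zeta^{-1}-2\zeta^{-2})q+\dots,\\
\phi_{0,1}&=(\zeta+10+\zeta^{-1})
 +(10\zeta^2-64\zeta+108-64\zeta^{-1}+10\zeta^{-2})q+\dots.
\end{align*}
For $k=6$, $8$, $10$ let $\sum c(n,d)q^n\zeta^d$ be $\phi_{-2,1}^2$,
$\phi_{-2,1}\phi_{0,1}$, $\phi_{0,1}^2$, respectively. This form has index~$2$
and weight $k-10$. By \cite[\S5]{EZ}, the series
$f_d=\sum_nc(n,d)q^{n-d^2/8}$ depends only on $d\bmod4$, and
\[
f_d(-1/\tau)=\tfrac12\tau^{k-10}(\tau/i)^{-1/2}
 \sum\nolimits_{d'}i^{dd'}f_{d'}(\tau).
\]
By Poisson summation, the theta series
$\theta_{\gamma,d}=\sum q^{|\bar x|^2/2}$ of the cosets of $K$ in~$K^\vee$
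satisfy
\[
\theta_{\gamma,d}(-1/\tau)=\tfrac12p^{-\sigma}(\tau/i)^{21/2}
 \sum\nolimits_{\delta,d'}\ee(\gamma\cdot\delta)\,i^{-dd'}
 \theta_{\delta,d'}(\tau).
\]
Therefore the functions $G_\gamma:=\sum_df_d\theta_{\gamma,d}$ satisfy
$G_{-\gamma}=G_\gamma$ and
\begin{equation}\label{eq.Weil}
\begin{aligned}
G_\gamma(\tau+1)&=\ee(-\gamma^2/2)\,G_\gamma(\tau),\\
G_\gamma(-1/\tau)&=-p^{-\sigma}\tau^k
 \sum\nolimits_\delta\ee(\gamma\cdot\delta)\,G_\delta(\tau).
\end{aligned}
\end{equation}
The same holds, with $k=10$, for the vector valued functions
\[
G'_\gamma:=\eta^{-3}\sum_{x\in\gamma,\ \deg x=\pm1}
 (\deg x)\,\bar x\,q^{|\bar x|^2/2}.
\]
Indeed, $(0,\eta^{-3},0,-\eta^{-3})$ transforms like $(f_d)$ with $\tau^{-1}$
in place of $\tau^{k-10}$, while the coefficient~$\bar x$ adds a factor~$\tau$
to the theta transformation.

By~(H), none of these series has negative powers of~$q$. The form $G_0$ is
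invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto\tau/(p\tau+1)$, so it
lies in $M_k(\Gamma_0(p))$. Its expansions are
\begin{equation}\label{eq.exp}
\begin{aligned}
G_0(\tau)&=a+(c+a\rho+bN+N_2)q+O(q^2),\\
\tau^{-k}G_0(-1/\tau)&=-p^{-\sigma}\sum\nolimits_{0\le j<p}
 (ar_j+bu_j+v_j)q^{j/p}+O(q),
\end{aligned}
\end{equation}
where $(a,b,c):=(c(0,0),2c(0,1),c(1,0))$ equals
\[
(6,-8,80),\quad(-18,16,-448),\quad(102,40,1904)\qquad\text{for }k=6,8,10.
\]

\begin{lemma}\label{lem.rel}
Let $f=\sum\alpha_jq^j\in M_k(\Gamma_0(p))$ and
$\tau^{-k}f(-1/\tau)=\sum\beta_jq^{j/p}$. Then
\[
\begin{array}{c|l|l}
k&\hfil p=2&\hfil p=3\\\hline
6&\alpha_1=8\alpha_0-512\beta_0&\alpha_1+27\beta_1=-18\alpha_0-486\beta_0\\
 &\beta_1=8(\beta_0-\alpha_0)&\beta_2+6\beta_1=27(\beta_0-\alpha_0)\\\hline
8&\alpha_1-16\beta_1=512\beta_0-32\alpha_0
 &\alpha_1-81\beta_1=486\beta_0-6\alpha_0\\
 &&\beta_2-6\beta_1=9(\alpha_0-\beta_0)\\\hline
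10&\alpha_1+32\beta_1=-8\alpha_0-256\beta_0
 &\alpha_1+81\beta_1+9\beta_2=-21\alpha_0-243\beta_0
\end{array}
\]
\end{lemma}

\begin{proof}
Put $\Delta_p=(\eta(\tau)\eta(p\tau))^{24/(p+1)}$ and
$e_p=pE_2(p\tau)-E_2(\tau)$. Each space is spanned by $E_k(\tau)$,
$E_k(p\tau)$, and the forms of weight~$k$ among $\Delta_2$, $\Delta_2e_2$ (if
$p=2$) or $\Delta_3$, $\Delta_3e_3$, $\Delta_3E_4(\tau)$, $\Delta_3E_4(3\tau)$
(if $p=3$). The relations hold for these forms.
\end{proof}

\subsection{The counting identities}

\begin{proposition}
If $p=2$ and $\rho=0$, then
\begin{equation}\label{eq.two}
N=-24+2^{5-\sigma}(16+2r_1+u_1)=24+2^{5-\sigma}(4-u_1-2v_0).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.rel} to~\eqref{eq.exp}. Weight~$6$ gives
\[
N_2=8N-32+2^{9-\sigma}(6+v_0),\qquad v_1=48(2^\sigma+1)-6r_1+8u_1+8v_0.
\]
With these values, weight~$10$ gives the first formula and weight~$8$ gives
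$N=12+2^{4-\sigma}(14+r_1-u_1-3v_0)$. Eliminating $r_1$ yields the second.
\end{proof}

\begin{proposition}
If $p=3$, then
\begin{gather}
N-\rho=31+3^{-\sigma}
 \bigl(243+54r_1-45u_1-\tfrac92v_1-\tfrac{81}2v_0\bigr),\label{eq.N}\\
u_2-r_2=-3r_1+2u_1+\tfrac12v_1-\tfrac32v_0,\label{eq.u}\\
9r_1+16u_1+v_1+3r_2+3v_0=3^{\sigma-1}(27+\rho)-27,\label{eq.r}\\
s=3^{2-\sigma}\Bigl(9\sum\nolimits_{y\in U_1}\bar y
 +\sum\nolimits_{y\in U_2}\bar y\Bigr).\label{eq.s}
\end{gather}
\end{proposition}

\begin{proof}
Subtracting the relations of weight~$6$ from those of weight~$8$ gives
\eqref{eq.N} and~\eqref{eq.u}. After $N_2$, $u_2$, $v_2$ are eliminated, the
relation of weight~$10$ reads
\[
N+2\rho+50=3^{-\sigma}
 \bigl(486+135r_1+99u_1+\tfrac92v_1+27r_2-\tfrac{27}2v_0\bigr),
\]
and subtracting \eqref{eq.N} gives~\eqref{eq.r}. The relation of weight~$10$
for $G'_0$ is~\eqref{eq.s}.
\end{proof}

\subsection{Distribution among the classes}
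Let $p=3$. A class $\gamma\in D$ has \emph{type} $j=1,2$ if
$\gamma^2=-2j/3\bmod2$. For a function $g$ on~$D$ and a set $A\subset D$, let
$g(A)$ be the sum of its values on~$A$.

\begin{lemma}\label{lem.balance}
For each class $\gamma$ of type~$j$ one has
\begin{equation}\label{eq.balance}
g(D)=3^{\sigma-1}g(\gamma)+\tfrac32\,g(D\smallsetminus\gamma^\perp).
\end{equation}
Here, for $j=1$, the function $g$ is
\[
\psi(\delta):=6r_1(\delta)-4u_1(\delta)-4u_1(-\delta)+v_1(\delta),
\]
and, for $j=2$, it is either $4r_2(\delta)+u_2(\delta)+u_2(-\delta)$ or
$\sum\bar y$, $y\in U_2\cap\pm\delta$.
\end{lemma}

\begin{proof}
On even functions, the Weil representation~\eqref{eq.Weil} factors through
$PSL_2(\F_3)$, the alternating group of degree~$4$. Its irreducible
representations are three characters and one of dimension~$3$. A form of
weight~$k$ with the character sending $\tau\mapsto\tau+1$ to $\ee(j/3)$ is
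$\eta^{8j}$ times a form of level one and weight $k-4j$. So it vanishes for
$(k,j)=(6,1)$, $(6,2)$, $(10,2)$. In these cases the coefficient $g$
of~$q^{j/3}$ lies in a multiple of the $3$-dimensional representation. There,
in an eigenbasis of $\tau\mapsto\tau+1$, the matrix of $\tau\mapsto-1/\tau$
has diagonal entries $-\frac13$. Hence
$\sum_\delta g(\delta)\cos(2\pi\,\gamma\cdot\delta)=3^{\sigma-1}g(\gamma)$,
which is~\eqref{eq.balance}. The three functions come from weight~$6$, from
the difference of the coefficients in weights $10$ and~$6$, and from~$G'$.
\end{proof}

\section{Characteristic two}\label{S.2}

\subsection{The number of lines}\label{s.count.2}
Let $p=2$ and let $S$ be admissible. Then (H) holds: an isotropic
$x\in S^\vee$ of degree~$1$ would give $2x\in S$, and a vector of degree~$2$
and positive square would equal $\frac12h\notin S^\vee$. Now \eqref{eq.two}
proves~\eqref{eq.bounds}, and it remains to classify the lattices with
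$\sigma=3$. For these, $N=40$ and $r_1=u_1=v_0=0$. Thus \emph{all nonzero
vectors of $K^\vee$ have norm at least~$2$.}

\subsection{A unimodular overlattice}
Let $\Lambda$ be the projection of the vectors of even degree in~$S$. It is an
integral lattice without \emph{roots} (vectors of norm~$2$), and its even part
is~$K$. Moreover $\Lambda^\vee/\Lambda=D$, and all norms in $\Lambda^\vee$ are
integers. A Lagrangian subspace of the symplectic space $D$ therefore gives a
unimodular lattice $E$ with $\Lambda\subset E\subset\Lambda^\vee$.

This lattice has rank~$21$ and no vectors of norm~$1$. A characteristic
vector $\chi$ of~$E$ has norm $5\bmod8$, and $\frac12\chi\in K^\vee$; so
$|\chi|^2\ge13$. By~\cite{Elkies} there is only one such lattice. It has root
system $7A_3$ and comes from the Niemeier lattice with root system $8A_3$: one
keeps the glue words with even last entry and drops that entry
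\cite[Chapter~16]{CS}.

Write $A_3=D_3\subset\Z^3$, and index the seven \emph{blocks} of three
coordinates in $\R^{21}$ by $J=\F_2^3\smallsetminus0$. Let $j(z)$ be the block
of a coordinate~$z$. Since the glue code reduces modulo~$2$ to the extended
Hamming code, we have:
\begin{itemize}
\item[(E1)] For $v\in E$ there is a linear form $f_v$ on $\F_2^3$ such that
block $j$ of~$v$ lies in $(\Z+\frac12f_v(j))^3$. All linear forms occur.
\item[(E2)] A vector $v\in\Z^{21}$ is in~$E$ if and only if
$\sum v_z\,j(z)=0$.
\item[(E3)] A characteristic vector is integral. Its entries are odd on all
blocks, or exactly on the blocks of a line of the Fano plane~$J$.
\end{itemize}
The group $\operatorname{Aut}E$ contains $-1$ and the permutations and even
sign changes in each block, and it induces $GL_3(\F_2)$ on~$J$.

Put $\Phi=2\Lambda^\vee/2E\subset E/2E$; this is the dual space of
$E/\Lambda\cong\F_2^3$. For $\varphi\in\Phi\smallsetminus0$ let
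$E_\varphi\subset E$ be its kernel. Representatives of~$\varphi$ have norm
$0\bmod4$.

\begin{lemma}\label{lem.36}
The root system of $E_\varphi$ is $A_3+12A_1$ if $f_\varphi=0$, and
$4A_2+6A_1$ otherwise. Each nonzero class of $E/\Lambda$ contains $12$ roots.
\end{lemma}

\begin{proof}
A block of $\varphi$ contributes $A_2$ if it is half-integral, $A_3$ if its
entries are integers of equal parity, and $2A_1$ otherwise. Let $f_\varphi=0$.
By (E1) and (E2) we may assume that all block sums have the same parity, and
they are even because the norm is. Then the blocks giving $2A_1$ have norm
$2\bmod4$ and the others $0\bmod4$, so some block gives~$A_3$. In both cases
$E_\varphi$ has at least $36$ roots. Each of the $84$ roots of $E$ lies in
exactly three of the seven lattices $E_\varphi$, so each of them has exactly
$36$. Both claims follow.
\end{proof}

Call the components $A_1$ of $E_\varphi$ \emph{nodes}. The \emph{colour} of a
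node is its class in $E_\varphi/\Lambda\cong\F_2^2$. The three nonzero colours
occur equally often among the nodes, since they do so in $A_2$ and in~$A_3$.
The lattice $E_\varphi$ has three unimodular overlattices
$E,E',E''\subset\Lambda^\vee$, and all of the above applies to each. Each of
them \emph{matches} the nodes in pairs, namely those lying in one block.

Let $\pi(j)\in E/\Lambda$ be the class of the vector $(2,0,0)$ in block~$j$.
The map $\pi$ is linear, as $\varphi(\pi(j))=f_\varphi(j)$. If block $j$
contains two nodes, then $\pi(j)$ is the sum of their colours. Call $E$
\emph{flat} if $\pi=0$.

\begin{lemma}\label{lem.flat}
The lattice $E$ can be chosen flat.
\end{lemma}

\begin{proof}
Two nodes matched in $E'$ are joined there by a root $y=\frac12\varphi'$,
where $\varphi'\in\varphi+2E$ has norm~$8$. This root is orthogonal to all
other components of~$E_\varphi$. Order the coordinates so that the nodes are
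$(0,1,\pm1)$.

\emph{Step 1: we can make $\pi$ non-injective.} Let $f_\varphi\ne0$. On each
block containing an~$A_2$, the vector $\varphi'$ is orthogonal to~$A_2$; so it
has norm $\frac34$ there and is determined up to sign. On the other three
blocks it must be $(0,\pm1,\pm1)$, $(0,\pm1,\pm1)$, $(\pm1,0,0)$ in some
order. Thus $E'$ matches nodes from different blocks, and by symmetry the
three matchings are disjoint.

Suppose that $y'\in E'$ and $y''\in E''$ join one node of block~$j_1$ to both
nodes of block~$j_2$. By (E1), one of $y'\pm y''\in E$ vanishes on the four
$A_2$-blocks. It has even sum on~$j_1$ and odd sum on~$j_2$, contrary to~(E2).
Hence the matchings of $E'$ and $E''$ form a hexagon running through the three
blocks periodically, and $E$ matches its opposite vertices. The union is
$K_{3,3}$, whose complement has no perfect matching. So one of the three
lattices matches two nodes of equal colour, and its map $\pi$ has a kernel.

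\emph{Step 2.} Now $f_\varphi=0$ for some $\varphi\ne0$. Let $i$ be its
$A_3$-block. Orthogonal roots of this $A_3$ have equal colours, so $\pi(i)=0$.
A representative $\varphi'$ of norm~$8$ is $(0,\pm1,\pm1)$ on two blocks $j$,
$j+i$ and $(\pm1,0,0)$ on four blocks; all other parity patterns have $12$ odd
entries. Thus the nodes form three \emph{quadruples}, one for each pair
$\{j,j+i\}$, and $E,E',E''$ induce the three matchings of each quadruple.

By the linearity of~$\pi$, in each of the three lattices the two pairs of a
quadruple have the same colour sum, and these three sums add up to zero. In
particular a quadruple has colours $x,x,y,y$, so its sum vanishes in at least
one lattice, and in all three if $x=y$. If two sums vanish in the same
lattice, that lattice is flat. Otherwise exactly one vanishes in each. Then
$x+y$ is the same nonzero colour for all quadruples, and no node has this
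colour, a contradiction.
\end{proof}

\subsection{Five octets of lines}\label{s.octets}
Let $E$ be flat. Each nonzero $\varphi\in\Phi$ has one $A_3$-block, and
distinct $\varphi$ have distinct blocks because $\Lambda$ has no roots. Write
$\varphi_j$ for the element with block~$j$. We use representatives with even
block sums; they are defined modulo $2(E\cap\Z^{21})$. Each coordinate $z$
then gives a linear form $L_z\colon\varphi\mapsto\varphi_z\bmod2$ on~$\Phi$,
and block $j$ gives the three nonzero forms vanishing at~$\varphi_j$. A vector
$v\in\Z^{21}$ lies in~$K$ if and only if
\begin{equation}\label{eq.K}
\textstyle\sum v_z=0\bmod2,\qquad\sum v_z\,j(z)=0,\qquad\sum v_zL_z=0.
\end{equation}

For a line $l$, the vector $\xi=2\bar l$ has norm~$9$ and is characteristic
for~$\Lambda$. Hence $\xi=\chi+\varphi_i$ with $\chi$ characteristic for~$E$,
and $i\in J$ is the same for all lines.

Name the four forms that are nonzero at $\varphi_i$ by $1,2,3,4$, and regard
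them as the vertices of a tetrahedron. A block $j\ne i$ contains two of them,
$x$ and~$y$; we identify it with the edge $[xy]$. Its coordinates are denoted
by $xy$, $yx$ (the \emph{arrows}) and $[xy]$, with the forms $y$, $x$, and
$x+y$, respectively. The last one is the colour of both nodes of
$E_{\varphi_i}$ in this block, and we call it the colour of the edge. The
coordinates of block~$i$ are named after their forms $a$, $b$,~$c$, the
colours of $[12]$, $[13]$, $[14]$. For an edge $e$ put $e^*=e+i$.

By (E3), $\xi$ has $9$ or $13$ odd entries. So it has nine entries $\pm1$ and
twelve zeros, and its support is one of the following five sets:
\begin{itemize}
\item $a$, $b$, $c$, and the six edges;
\item the arrows on $e$ and the edges $e^*$, for $e\in T$, where $T$ is one of
the four triples of edges with sum~$i$.
\end{itemize}
Denote the corresponding sets of lines by $O_0$ and~$O_T$. Changing the signs
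of~$\xi$ on a subset $t$ of its support gives a line if and only if the
indicator of~$t$ satisfies~\eqref{eq.K}. Explicitly:
\begin{itemize}
\item For $O_0$, the sets $t$ correspond to the linear forms $f$ on~$\F_2^3$.
An edge $e$ is in~$t$ if $f(e)=1$, and the colour of opposite edges $e,e'$ is
in~$t$ if $f(e+e')=1$.
\item For $O_T$, the set $t$ contains zero or two edges, it contains $e^*$ if
and only if it contains exactly one arrow on~$e$, and $\sum_{z\in t}L_z=0$.
\end{itemize}
There are eight sets $t$ in each case. As $N=40$, each of the five sets
$O_0,O_T$ is an \emph{octet} of eight lines.

Up to renumbering the vertices, there are three pairings
$e\leftrightarrow e^*$:
\begin{itemize}
\item[A:] opposite edges are paired;
\item[B:] $[12]\leftrightarrow[34]$, $[13]\leftrightarrow[14]$,
$[23]\leftrightarrow[24]$;
\item[C:] $[14]\leftrightarrow[12]$, $[24]\leftrightarrow[23]$,
$[34]\leftrightarrow[31]$.
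\end{itemize}
For each there are two choices of the four triples~$T$, interchanged by
$T\mapsto T^*$. This gives six cases A, A$'$, B, B$'$, C, C$'$.

Call two coordinates \emph{tied} in an octet, $z\sim z'$, if each set $t$
contains both or neither. The rules above give Table~\ref{tab.ties}, and they
show that each coordinate of the support lies in some~$t$. For example, in the
second row of case~B the sets $t$ are spanned by $\{13,31,24,42\}$,
$\{[14],[23],12,21,31,42\}$, and $\{[14],[34],21,13\}$. Case B$'$ will not be
needed.

\begin{table}[ht]
\caption{The ties. Apply the permutation $(34)$ in case B, and the powers of
$(123)$ in cases C and C$'$, to obtain all of them.}\label{tab.ties}
$\begin{array}{l|l|l|l}
&\hfil T&\hfil\text{in }O_T&\hfil\text{in }O_0\\\hline
\mathrm A&[xy],[yz],[zx]&xy\sim xz,\ yx\sim yz,\ zx\sim zy&a\sim b\sim c\\\hline
\mathrm A'&[xw],[yw],[zw]&xw\sim yw\sim zw&a\sim b\sim c\\\hline
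\mathrm B&[13],[23],[34]&13\sim23\sim34&b\sim c\sim[34]\\
&[12],[13],[24]&[14]\sim21,\ [23]\sim12,\ 31\sim42&\\\hline
\mathrm C&[12],[23],[31]&12\sim23\sim31&c\sim[13]\\
&[12],[24],[34]&[14]\sim42,\ [13]\sim24,\ 21\sim34&\\\hline
\mathrm C'&[14],[24],[34]&14\sim42,\ 24\sim43,\ 34\sim41&a\sim[24]\\
&[14],[23],[31]&[12]\sim31,\ [24]\sim13,\ 14\sim23&
\end{array}$
\end{table}

\subsection{The invariants}\label{s.invariants}
The vectors $\xi$ of each octet add up to zero, so all valencies are $12$
by~\eqref{eq.val}. The Gram matrix of the vectors~$\bar l$ is
$G=2-A+\frac14\mathbf 1$, where $A$ is the adjacency matrix and $\mathbf 1$ is
the matrix of ones. For a line of type $(\mu,12-3\mu)$ the diagonal entries of
$G$, $G^2$, $G^3$ are $\frac94$, $\frac{27}2$, $105-6\mu$. Hence
\begin{equation}\label{eq.M}
|M\xi|^2=24-6\mu,\qquad\text{where }M:=\tfrac12Q-3.
\end{equation}
For each class of tied coordinates in an octet, singletons included, let $v$
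be the restriction of $\xi$ to this class; it is well defined up to sign.
Orthogonality of characters gives $Q=2\sum vv^{\mathsf T}$. Thus
$\rank\Fano-1$ is the rank of the vectors~$v$. The matrix $M$ has diagonal
entries $0$ at the edges, $-1$ at the arrows, and $-2$ at $a,b,c$. Its only
other nonzero entries are the signs $\xi_z\xi_{z'}$ of the ties $z\sim z'$. We
can now read the invariants from the table.

\emph{Case} A. On $O_0$ we have $M\xi=0$. The three arrows leaving a vertex
form a cycle of ties. Its three vectors $v$ are dependent if and only if the
product of the three signs is $-1$. A line of $O_T$ involves three of the four
cycles, and each contributes $0$ to~\eqref{eq.M} if it is dependent and $4$
otherwise. As \eqref{eq.M} is divisible by~$6$, the four cycles behave alike.
If they are dependent, we get $(4,0)^{40}$ and $\rank\Fano=16$. If not, we get
$(4,0)^8(2,6)^{32}$ and $\rank\Fano=20$.

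\emph{Cases} A$'$, B, C, C$'$. Here $M\xi$ has twelve entries $\pm1$ and nine
zeros, so that $\mu=2$, except in two octets.
\begin{itemize}
\item In $O_0$ of case B, the entries are $\pm2$ at $a$ and $[34]$, and $0$ or
$\pm2$ at $12$ and~$21$. Divisibility by~$6$ gives $\mu=2$ again.
\item In the first row of case C$'$, the entries are $0$ or $\pm2$ at $12$,
$23$, $31$, so all three vanish or none does. The entry at $31$ is
$\pm\xi_{[12]}\pm\xi_{24}$, and these coordinates are not tied. So four lines
have $\mu=4$ and four have $\mu=2$.
\end{itemize}
In cases C and C$'$ the vectors $v$ span $\R^{21}$. In case B they span all
coordinate vectors except $b$ and~$c$, of which only one combination occurs.
Thus C, B, C$'$ give the first three rows of Theorem~\ref{th.2}.

\subsection{Proof of Theorem~\ref{th.2}}\label{proof.2}
In view of \S\ref{s.count.2} and \S\ref{s.invariants}, it suffices to prove
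the following two lemmas.

\begin{lemma}
In cases \textup{A$'$} and \textup{B$'$}, another choice of $E$ gives
case~\textup A.
\end{lemma}

\begin{proof}
Case A means that $j\mapsto\varphi_j$ is additive, so the claim depends
on~$\Lambda$ only. In case B$'$ this map is additive on the three lines of~$J$
through $j=[34]$. The class $\chi+\varphi_j+2E$ contains a vector $\xi$ of
norm~$9$: take the support meeting all seven blocks and adjust the signs
using~(E2). Then $K$ and $\frac14h+\frac12\xi$ generate an admissible
polarized lattice with the same~$\Lambda$, and it falls under case~A$'$. So we
may assume case~A$'$.

Each quadruple of nodes of $E_{\varphi_i}$ now has a single colour. Hence
$E,E',E''$ are all flat and give case A or~A$'$. In case A$'$, two lines of
$O_T$ meet only if their signs differ on the tied triple, so $O_T$ contains no
plane. It is therefore enough to find a plane in an octet $O_T$ of one of the
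three lattices.

The lines of $O_0$ are orthogonal to all nodes. Any other line $l$
\emph{uses} (is not orthogonal to) one node of each quadruple, and the blocks
of two of these nodes determine its octet. Only one other line shares two
nodes with~$l$, since only one nonempty set $t$ contains no edges. As $\mu=2$,
some plane through $l$ avoids that line. The projections of the four lines of
this plane add up to zero, so a node used by one of them is used by another.

Let $l'$ in this plane share with $l$ the node of the first quadruple. Choose
the lattice that matches their two nodes in the second quadruple. For this
lattice $l$ and $l'$ are in the same octet, so their two nodes in the third
quadruple are matched too. The other two lines of the plane must use these
same four nodes, and so they lie in the same octet.
\end{proof}

\begin{lemma}
Each of the cases \textup{B, C, C$'$} determines $(S,h)$ up to isomorphism. So
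does each of the two alternatives in case~\textup A.
\end{lemma}

\begin{proof}
Using $\operatorname{Aut}E$, fix the names of the coordinates and make one
vector $\xi_0$ of~$O_0$ have all its nonzero entries equal to~$1$. This
determines~$\varphi_i$, and $(\Phi,\xi_0)$ determines~$(S,h)$. Since the forms
$L_z$ are fixed, two choices of~$\Phi$ differ by a linear map
\[
\Phi/\varphi_i\to2\Z^{21}/2(E\cap\Z^{21})\cong\F_2^3,
\]
that is, by an element of the $6$-dimensional space
$\F_2^3\otimes\{0,a,b,c\}$.

Changing the signs of a set of coordinates shifts $\Phi$ by
$\sum j(z)\otimes L_z$. For the two arrows on an edge $e$ of colour~$\lambda$,
this change fixes $\xi_0$ and the shift is $e\otimes\lambda$. Let
$\Pi_\lambda$ be spanned by the two edges of colour~$\lambda$. The six shifts
span a subspace $\Sigma$ of codimension $\dim(\Pi_a\cap\Pi_b\cap\Pi_c)$. This
is $0$ in cases C and C$'$, which are thus settled, and $1$ in cases A and~B.

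In case B, take the line of $O_0$ given by $t=\{a,[12],[13],[24]\}$. It is
brought to $\xi_0$ by $-1$ followed by the change of signs of
$b,c,[34],43,[14],41,[23],23$. The shift is $i\otimes a+[23]\otimes b$. It is
not in~$\Sigma$, because $i\in\Pi_a$, $\Pi_a\cap\Pi_c\subset\Pi_b$, and
$[23]\notin\Pi_b$. So there is a single class.

In case A, shift $\Phi$ by $[12]\otimes b$. This adds $f_v([12])\,b$ to the
image of $v\in E$ in the dual of~$\Phi$. Hence it affects only the two octets
with $[12]\in T$, and there it changes the signs of both arrows on the edge of
colour~$b$. Exactly one tie in each of the four cycles changes sign. So the
two cosets of~$\Sigma$ are the two alternatives.
\end{proof}

\section{Characteristic three}\label{S.3}

Let $p=3$, and let $S$ be admissible with $N\ge53$.

\subsection{The Artin invariant}
Condition (H) holds. If $x\in S^\vee$ is isotropic of degree~$1$, then $h-3x$
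is a line meeting all other lines, and $N\le31$. If $\deg x=2$ and $x^2>0$,
then $|\bar x|^2=\frac13$ and $\langle\bar x,\bar l\rangle=\pm\frac12$ for all
lines. For $k$ lines with the same sign, the Cauchy--Schwarz inequality gives
$\frac14k^2\le\frac13(2k+\frac14k^2)$, whence $N\le8$.

The set $R_1$ is a simply laced root system whose reflections preserve $S$
and~$h$. Its elements lie in distinct classes of~$D$, since $K$ has minimal
norm at least~$4$. For $x\in R_1$ and a line $l$ we have $|x\cdot l|\le1$. If
$x\cdot l=1$, we say that $x$ \emph{moves}~$l$. Then $l+x\in U_1$ is in the
class of~$x$, and $l'=l+3x$ is a line meeting~$l$. All lines other than $l,l'$
are orthogonal to~$x$, as their product with $l'-l$ is divisible by~$3$.
Conversely, if $y\in U_1$ is in the class of~$x$, then $y-x$ is a line moved
by~$x$.

Let $R^0\subset R_1$ consist of the vectors orthogonal to all lines. It is
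orthogonal to the rest of~$R_1$, and $\rank R^0\le4$ by Lemma~\ref{lem.span}.
Let $x\in R^0$ have class~$\gamma$, and let $r',u',v'$ count the vectors of
$R_1,U_1,V_1$ with classes outside~$\gamma^\perp$. Rewrite \eqref{eq.N} as
\begin{equation}\label{eq.psi}
N=31+3^{4-\sigma}\bigl(3+r_1-u_1-\tfrac1{18}\psi(D)-\tfrac12v_0\bigr).
\end{equation}
Since $\psi(\gamma)=6+v_1(\gamma)$, Lemma~\ref{lem.balance} turns this into
\begin{equation}\label{eq.root}
N=22-\tfrac32v_1(\gamma)+3^{4-\sigma}\bigl(3+r_1-\tfrac12r'-(u_1-u')
 -\tfrac13u'-\tfrac1{12}v'-\tfrac12v_0\bigr).
\end{equation}

\begin{lemma}\label{lem.sigma}
One has $\sigma\le2$. If $\sigma=1$, then $N=112$ and all valencies are~$30$.
\end{lemma}

\begin{proof}
If $\sigma=1$, all terms of \eqref{eq.r} and~\eqref{eq.u} vanish. So $N=112$
and $s=0$, and \eqref{eq.val} applies. (This uses only (H) and $\rho=0$.)

Let $\sigma\ge3$ and $R^0=\varnothing$. Then $u_1\ge r_1$. Two non-orthogonal,
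non-proportional elements of~$R_1$ would move three lines of a plane. All
lines outside this plane would then meet its fourth line, and $N\le31$. So
$R_1$ consists of orthogonal pairs $\pm x$, and $r_1\le2\dim D=4\sigma$.
By~\eqref{eq.N}, $N\le31+3^{-\sigma}(243+36\sigma)\le44$.

Let $\sigma\ge3$ and $x\in R^0$. Each element of $R_1\smallsetminus R^0$
yields a vector counted by $u_1-u'$, so \eqref{eq.root} gives
\[
N\le22+3^{4-\sigma}\bigl(3+|R^0|-\tfrac12r'\bigr).
\]
As $|R^0|\le24$, we have $\sigma=3$ and $|R^0|-\frac12r'>7$ for every~$x$.
This leaves $R^0=2A_2$, $A_3+A_1$, $A_4$, or~$D_4$. Sums of orthogonal roots
give $r_2\ge36$, $30$, $30$, $24$, so that $9r_1+3r_2\ge216$, $216$, $270$,
$288$, respectively. The right side of \eqref{eq.r} is~$216$. So only the
first two systems remain, with $u_1=v_1=v_0=0$. For these, \eqref{eq.N} gives
$N\ge64$, whereas the displayed bound gives $N\le58$.
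\end{proof}

\subsection{The case $\sigma=2$}
For a polarized lattice $\tilde S$ and $a\in\tilde S$ of degree~$0$ and
square~$-6$, put $\tilde S_a=\{y\in\tilde S\mid a\cdot y=0\bmod3\}$.

\begin{proposition}\label{prop.58}
If $\sigma=2$, then $N=58$. Moreover, either $S$ has a line of valency~$30$,
or $S=\tilde S_a$, where $\tilde S$ is admissible with $112$ lines and $a$ is
orthogonal to all lines of~$S$.
\end{proposition}

The proof occupies the rest of this subsection. From \eqref{eq.u},
\eqref{eq.r}, and $u_2\ge0$ we get $18r_1-\frac12v_1\le54$. Together with
$9r_1+v_1\le54$, this shows that $r_1=0$ or~$2$. By~\eqref{eq.balance},
$\psi(D)=3\psi(\gamma^\perp)-6\psi(\gamma)$ is divisible by~$6$. Hence
$N=1\bmod3$ by~\eqref{eq.psi}.

Suppose that $x\in R_1$ moves a line~$l$. Then $u_1\ge2$, and \eqref{eq.r}
forces $u_1=2$, $v_1=4$, $r_2=v_0=0$. So $N=58$, $u_2=0$, and
$s=9(\bar l+\bar l')$. By~\eqref{eq.val}, $l$ has valency~$3$, and its two
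neighbours other than $l'$ have valency~$30$.

Now let $R_1=R^0$. We claim that $u_1=v_0=0$ and $N\le58$. If $r_1=0$, this
follows from \eqref{eq.N} and $N\ge55$. If $R_1=\{\pm x\}$, then
\eqref{eq.root} reads
\begin{equation}\label{eq.defect}
58-N=9(u_1-u')+3u'+\tfrac32v_1(\gamma)+\tfrac34v'+\tfrac92v_0,
\end{equation}
and $u'$ is even because of the reflection in~$x$. Four cases remain, where
$\kappa:=\frac13(2r_2+u_2)$:
\[
\begin{array}{c|cccccc}
&N&r_1&v_1&r_2&u_2&\kappa\\\hline
\text{(i)}&55&2&30&2&11&5\\
\text{(ii)}&55&0&6&16&19&17\\
\text{(iii)}&58&0&0&18&18&18\\
\text{(iv)}&58&2&24&4&10&6
\end{array}
\]

There is no even unimodular lattice of signature $(1,21)$, so $D$ is the
nonsplit quadratic space of dimension~$4$. We identify it with the vectors of
sum zero in~$\F_3^6$ modulo $(1,\dots,1)$. Up to sign, its nonzero elements
are
\begin{itemize}
\item the \emph{duads} $ij=e_i-e_j$, of type~$2$;
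\item the \emph{synthemes} $ij|kl|mn=e_i+e_j-e_k-e_l$, of type~$1$;
\item the \emph{splits} $ijk|lmn=e_i+e_j+e_k$, which are isotropic.
\end{itemize}
A duad is orthogonal to the duads disjoint from it, to the synthemes
containing it, and to the splits having it on one side. Two synthemes are
orthogonal if they share exactly one duad. A syntheme is orthogonal to a split
if all its duads cross the split.

A split $\gamma$ defines an overlattice $S_\gamma$ of index~$3$ with
$\sigma=1$. It satisfies~(H) since $v_0=0$, and $S_\gamma^\vee$ is the union
of the classes in~$\gamma^\perp$.

For a duad $ij$ let $m(ij)=r_2(e_i-e_j)$. Let $n(ij)$ be the number of vectors
of $U_2$ in $\pm(e_i-e_j)$, and $w(ij)$ their sum. Put $m_i=\sum_jm(ij)$, and
define $n_i$, $w_i$ likewise. We regard $m$ as a multigraph on six vertices.
Finally, let $\omega(ij)$ be the sum of $v_1(\delta)-6r_1(\delta)$ over the
three synthemes $\delta$ containing~$ij$.

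\begin{lemma}\label{lem.duads}
The following statements hold.
\begin{enumerate}
\item $m(ij)\in\{0,1,3\}$.
\item $4m_i+n_i=\kappa$, and $w_i+m_ih$ does not depend on~$i$.
\item $2n(ij)=4m(ij)+\kappa-3m_i-3m_j-\omega(ij)$.
\item The values of $n$ on a triangle $ij,jk,ki$ are never $1,0,0$. At most
one vertex has $n_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Distinct $y,y'\in R_2$ in one class have $y\cdot y'=\frac23$, since
$-\frac13$ would give a root in~$K$. Then $-y-y'$ is a third such vector, and
there is no fourth.

(2) For a function $g$ on the duads, \eqref{eq.balance} says that $g_i+g_j$ is
two thirds of the total. So each $g_i$ is one third of it. Apply this to
$4m+n$ and~$\bar w$.

(3) Put $f=n-2m$, so that $f_i=\kappa-6m_i$. Add up the
identities~\eqref{eq.u} for the four lattices $S_\gamma$ with
$\gamma\perp ij$. On the left, $ij$ occurs four times, an adjacent duad once,
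and a disjoint duad twice. On the right, a syntheme occurs twice unless it
contains~$ij$, and then it does not occur. Subtracting twice the identity
for~$S$, we get $4f(ij)-f_i-f_j=-2\omega(ij)$.

(4) Let $\epsilon_{ij}=u_2(e_i-e_j)-u_2(e_j-e_i)$. The class
$\sum_j\epsilon_{ij}(e_i-e_j)$ of $w_i$ does not depend on~$i$. Multiplying it
by $e_j-e_k$ and summing cyclically gives
$\epsilon_{ij}+\epsilon_{jk}+\epsilon_{ki}=0\bmod3$, which proves the first
claim. If $n_i=n_j=1$, then $w_i=w_j$ by~(2). So $n(ij)=1$ and
$n(ik)=n(jk)=0$, which is impossible.
\end{proof}

\subsubsection*{Case \textup{(i)}}
The graph $m$ has one edge, and both its ends have $n_i=1$. This
contradicts~(4).

\subsubsection*{Case \textup{(ii)}}
Here \eqref{eq.balance} reads $v_1(\delta^\perp)=2+2v_1(\delta)$. So $V_1$ has
one vector in each class of three orthogonal synthemes, and these share a
duad, say~$12$. Thus $\omega(12)=3$, $\omega(ij)=1$ for $i,j\ge3$, and
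$\omega=0$ otherwise.

By~(3), $m_1,m_2$ have one parity and $m_3,\dots,m_6$ the other, and
$m(ij)>0$ whenever $m_i+m_j\ge6$. The $m_i$ add up to~$16$ and are at
most~$4$, and by~(4) at most one equals~$4$. Up to order there are four
possibilities for $(m_1,m_2;m_3,\dots,m_6)$.
\begin{itemize}
\item For $(3,3;4,2,2,2)$ and $(4,0;3,3,3,3)$, vertex $3$ has more than $m_3$
neighbours.
\item For $(2,2;3,3,3,3)$, the last four vertices are joined to each other
only. So $m(12)=2$, contrary to~(1).
\item For $(4,2;3,3,3,1)$, we have $m(13)=m(14)=m(34)=1$. Then $n(13)=n(14)=0$
and $n(34)=1$, contrary to~(4).
\end{itemize}

\subsubsection*{Case \textup{(iii)}}
By~(3) all $m_i$ have the same parity. If they are even, at least three
equal~$4$. By (3) and~(1) these vertices are joined pairwise by triple edges,
which is absurd. So all $m_i=3$, $n=2m$, and all $w_i$ equal one vector~$w$.

Nonzero vectors of $S^\vee$ of degree $0,\pm1,\pm2$ have square at most
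$-\frac43$. Hence $|y\cdot y'|\le\frac23$ for $y\ne\pm y'$ in
$R_2\cup\pm U_2$. In particular, vectors on disjoint duads are orthogonal. The
sum of $w(kl)$ over the duads disjoint from $ij$ is $w+w(ij)$. Therefore
\begin{equation}\label{eq.yw}
y\cdot w=-y\cdot w(ij)\qquad\text{for $y\in U_2$ on the duad $ij$.}
\end{equation}

Suppose that $m(ij)=1$. Then $w(ij)=y+y'$ and \eqref{eq.yw} is nonzero. Thus
$y\cdot w_k\ne0$, and every other vertex $k$ is adjacent to $i$ or~$j$. It
follows that all edges at $i$ and $j$ are simple and that $ij$ is in no
triangle. Repeating the argument, we see that the graph is $K_{3,3}$. Let
$x_{ij}\in R_2$ lie in $e_i-e_j$ for $i\le3<j$, and let $y\in\pm U_2$ lie in
$e_1-e_4$. Two of these vectors on adjacent duads have product $\frac13$: the
other value, $-\frac23$, would put their difference in $R_2\cup\pm U_2$ on a
duad that is not an edge. Hence $(\sum x_{ij})^2=-12+12=0$ and
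$\sum x_{ij}=0$. But $y\cdot\sum x_{ij}=y\cdot x_{14}+\frac43>0$.

So the graph consists of three triple edges, say $12$, $34$, $56$. Then
$w=w(12)=w(34)$ is isotropic and orthogonal to the six vectors of $U_2$
on~$12$. Three of these lie in one class and, as in~(1), have pairwise
products~$\frac23$. Their sum $F\in S$ is isotropic of degree~$3$ and
orthogonal to~$w$, so $w=2F$. Then $l=h-F$ is a line, $s=3\bar w=-6\bar l$
by~\eqref{eq.s}, and $\val l=30$ by~\eqref{eq.val}.

\subsubsection*{Case \textup{(iv)}}
Here $m_i\le1$, so the graph has two disjoint edges, missing the vertices
$5,6$, say. The reflection in~$x$ acts on the duads as the triple
transposition given by the syntheme of~$x$. We may thus assume that this
syntheme is $12|34|56$ and that the edges are $12,34$ or $13,24$.

By~\eqref{eq.defect}, the classes of~$V_1$ are orthogonal to that of~$x$.
By~(3), $2n(14)=-\omega(14)\le0$, so $V_1$ misses $\delta=14|23|56$. Now
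$\psi(D)=36$, and \eqref{eq.balance} gives $\psi(\delta^\perp)=12$, all of
which is contributed by $\pm x$. So $V_1$ misses $13|24|56$ as well. For the
split $\gamma=125|346$, the lattice $S_\gamma$ therefore has $r_1=v_1=0$.

Suppose that the edges are $12,34$. By~\eqref{eq.u} for $S_\gamma$, there are
four vectors of $U_2$ on the duads inside $125$ and~$346$. Adding up (2) over
the vertices of each side, we find that each side carries two of them, with
the same sum~$z$. Vectors $y,y'$ from different sides have integral product
greater than $-\frac43$. It is not $-1$, since $S_\gamma$ has $r_1=0$. So $z$
has degree~$2$ and $z^2\ge0$, contrary to (H) and $v_0=0$.

Hence the edges are $13,24$, and $S_\gamma$ has $r_2=0$. By~\eqref{eq.r} it
has $\rho=0$. So $\tilde S=S_\gamma$ is admissible, has $112$ lines, and
$S=\tilde S_{3x}$. This proves Proposition~\ref{prop.58}.\qed

\subsection{Lines of valency $30$}\label{s.30}

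\begin{lemma}\label{lem.30}
Up to isomorphism, there is at most one triple $(S,h,l)$ with $\val l=30$ and
$\sigma=1$, and there are at most two with $\sigma=2$.
\end{lemma}

\begin{proof}
Put $F=h-l$. Call the lines disjoint from $l$ \emph{sections}, and choose one,
$o$. Then $S=(\Z F+\Z o)\oplus W$, where $W=F^\perp/F$ is an extension of
$10A_2$ by a self-orthogonal code $C\subset\F_3^{10}$ of dimension $5-\sigma$.
A root of $W$ lifts to a vector of degree $0$ or $\pm1$, so it lies in
$10A_2$. Hence the nonzero weights of $C$ are $6$ and~$9$. The code determines
$(S,h,l)$, since $h$ is determined by its products with $o$ and the lines
meeting~$l$.

View the ten columns of a generator matrix as points of
$\PP^{4-\sigma}(\F_3)$, with zero columns counted in every subspace. Each
hyperplane contains one or four columns.

Let $\sigma=1$. If a projective line contains $k$ columns, the four planes
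through it give $10+3k\le16$. So the columns are ten distinct points with no
three collinear. By the Barlotti--Panella theorem
\cite[\S16.1]{Hirschfeld} they form an elliptic quadric.

Let $\sigma=2$. Suppose that there are $z$ zero columns and $k$
\emph{special} lines, containing one column. Counting incidences gives
$3z+k=4$, and a point on $j$ special lines has multiplicity $2-z-j$. So either
$z=k=1$, or $z=0$ and there are four special lines with no three concurrent.
Each possibility determines~$C$.
\end{proof}

The Fermat quartic is supersingular and has $112$ lines (see~\cite{RS3}), so
the lattice $\tilde S$ with $\sigma=1$ exists. We describe its lines. Let
$P_1,\dots,P_{10}$ represent the isotropic points of a nonsplit form $(\ ,\ )$
on $C=\F_3^4$. A section gives a word of~$C$, recording the line it meets in
each plane through~$l$, and it is determined by this word. There are $81$
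sections, so we may identify them with the elements of~$C$. The lines meeting
$l$ are $m_{k,t}$ for $k\le10$ and $t\in\F_3$, and $m_{k,t}$ meets $c$ if and
only if $(c,P_k)=t$.

Sections whose words differ in $d$ places have difference of square
$-\frac23d$. So $c$ and $c'$ meet if and only if $d=9$, that is, $c-c'$ is
isotropic. The planes not containing $l$ consist of an affine line
$c+\F_3P_k$ and $m_{k,(c,P_k)}$.

\subsection{Proof of Theorem~\ref{th.3}}\label{proof.3}
All sublattices of $\tilde S$ used below are admissible polarized lattices
with $\sigma=2$. By \S\ref{s.polarized}, they are realized by smooth quartics.

\subsubsection*{The case $\sigma=1$}
Lemmas \ref{lem.sigma} and~\ref{lem.30} give the first row. It remains to
identify~$X$ (cf.~\cite{RS3}). Each pencil $|h-l|$ has $30>24$ fibre
components, so it is quasi-elliptic and its reducible fibres are triples of
concurrent lines. Hence the four lines of any plane are concurrent. The
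degree~$3$ map $l\to\PP^1$ given by the pencil thus has ten ramification
points, and it is inseparable.

Take skew lines $z_0=z_1=0$ and $z_2=z_3=0$, and split the equation into
bihomogeneous parts $f_{31}+f_{22}+f_{13}$. By inseparability, $f_{31}$ and
$f_{13}$ contain only monomials $z_i^3z_j$. The ten lines meeting both give
ten zeros of $f_{22}$ on the curve $f_{31}=0$ in $\PP^1\times\PP^1$, which is
irreducible because $X$ is smooth. The intersection number is~$8$, so
$f_{22}=0$. A smooth quartic $\sum a_{ij}z_i^3z_j=0$ is the Fermat quartic, by
Lang's theorem.

\subsubsection*{The case $\sigma=2$ with a line of valency $30$}
A subcode $c_0^\perp\subset C$ gives a sublattice of $\tilde S$ with $27$
sections and $\rank\Fano=22$. If $c_0=P_1$, then $l$ and $m_{1,0}$ have type
$(10,0)$, the lines $m_{1,\pm1}$ have type $(1,0)$, and all others have type
$(1,9)$. If $c_0$ is not isotropic, then $c_0^\perp$ contains four of
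the~$P_k$. The sections have type $(4,6)$, and $m_{k,t}$ has type $(4,0)$ if
$P_k\in c_0^\perp$ and $(1,9)$ otherwise. These are the second and third rows,
and by Lemma~\ref{lem.30} there are no other such lattices.

\subsubsection*{The case $S=\tilde S_a$}
By Lemma~\ref{lem.span}, the squares of the products of $a$ with the lines
of~$\tilde S$ add up to~$72$. If no product is $\pm3$ and $k$ products are
$\pm2$, it follows that
\begin{equation}\label{eq.40}
\tilde S_a\text{ has }40+3k\text{ lines.}
\end{equation}
In Proposition~\ref{prop.58} we thus have $k=6$. Changing the sign of $a$ if
necessary, choose three lines with $a\cdot l_i=2$. They are disjoint, since
$a+l_i+l_j$ has degree~$2$ and hence negative square. Then
$F=a+l_1+l_2+l_3$ is isotropic of degree~$3$, and the line $l=h-F$ meets all
three. Use this $l$ in \S\ref{s.30}. Any three $P_k$ are independent, so $o$
can be chosen to meet $l_1,l_2,l_3$. The orthogonal group is $3$-transitive on
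the ten points. So we may assume that
\[
a=F-m_{1,0}-m_{2,0}-m_{3,0},
\]
and $S$ is unique.

Put $\hat c=((c,P_1),(c,P_2),(c,P_3))$. The lines of this lattice are $l$, the
$m_{k,t}$ with $k\ge4$, and the $36$ sections with $\hat c$ of weight~$2$. Let
$P_4$ be the fourth isotropic point in the span of $P_1,P_2,P_3$. We can
normalize so that $P_1+\dots+P_4=0$ and $(P_j,P_k)=1$ for $j<k\le4$. Then
$\hat P_1,\hat P_2,\hat P_3$ are the permutations of $(0,1,1)$, and
$\hat P_4=(1,1,1)$. The other $\hat P_k$ are, up to sign, the permutations of
$(1,1,-1)$, each occurring twice.

For $d$ of weight~$3$, the affine line $(0,y,z)+\F_3d$ through a vector of
weight~$2$ consists of such vectors if $y/d_2\ne z/d_3$. Otherwise it contains
no second one. This gives the types:
\begin{itemize}
\item $(7,0)$ for $l$ and $m_{4,0}$, and $(1,9)$ for $m_{4,\pm1}$;
\item $(3,6)$ for the $18$ lines $m_{k,t}$ with $k\ge5$, and for the $18$
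sections with $\hat c$ a permutation of $(0,1,-1)$;
\item $(4,6)$ for the other $18$ sections.
\end{itemize}
A rational linear form vanishing on all lines is determined by its values
$g_k(t)$ on $m_{k,t}$, $k\le3$. These satisfy $\sum_tg_k(t)=0$, and
$\sum_kg_k(\hat c_k)=0$ for all $\hat c$ of weight~$2$. It follows that
$g_k(1)=g_k(-1)$ and that this value does not depend on~$k$. So
$\rank\Fano=21$, and we obtain the fourth row.

\subsubsection*{A quartic with $52$ lines}
Take a plane $l_1,\dots,l_4$ in~$\tilde S$ and disjoint lines $m,m'$ outside
it that meet $l_3$ and $l_4$, respectively. Put $a=l_1+l_2-m-m'$. Its products
with lines are at most $2$ in absolute value, and the value $2$ is taken on
$m,m'$ only. The value $-2$ is taken on the lines that meet $m$, $m'$, and one
of $l_3,l_4$. Exactly one of them meets~$l_3$, because $m'$ meets exactly one
line of the plane through $m$ and~$l_3$. The same holds for~$l_4$. So $k=4$
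in~\eqref{eq.40}, and $\tilde S_a$ has $52$ lines.\qed

\section{Proof of Theorem~\ref{th.ordinary}}\label{S.ordinary}

Suppose that $X$ is not supersingular and $N>60$. As $X$ has a genus one
pencil, it has finite height \cite{Artin,RuSh}. So it lifts to
characteristic~$0$ together with its Picard group~\cite{LM}, and the lift is a
smooth quartic with $N$ lines. By~\cite{DIS}, the only complex smooth quartic
with more than $60$ lines is Schur's, and its N\'eron--Severi lattice has
rank~$20$ and determinant~$-48$.

We exclude this by a standard crystalline argument. (The use of the
determinant in this context is attributed to Sch\"utt in~\cite{Degt}.) Finite
height and rank~$20$ force the height to be~$1$. The Newton--Hodge
decomposition~\cite{Katz} then splits off the slope one part of the unimodular
lattice $H=H^2_{\mathrm{cris}}(X)$ as an orthogonal summand of rank~$20$.
Hence the $\Z_p$-lattice $H^{F=p}$, which spans this summand, is unimodular of
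rank~$20$. It contains $\NS(X)\otimes\Z_p$ as a primitive sublattice, because
$\NS(X)/p$ injects into $H^2_{\mathrm{dR}}(X)$
\cite[Proposition~1.4]{Deligne}. So the two coincide, and $p$ does not
divide~$48$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{7} (1974), 543--567.

\bibitem{Borcherds}
R.~E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher
dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups},
Springer, 1988.

\bibitem{Degt}
A.~Degtyarev, \emph{Lines in supersingular quartics}, J. Math. Soc. Japan
\textbf{74} (2022), 973--1019; arXiv:1604.05836.

\bibitem{Degt.sextics}
A.~Degtyarev, \emph{Tritangents to smooth sextic curves}, Ann. Inst. Fourier
\textbf{72} (2022), 2299--2338.

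\bibitem{DIS}
A.~Degtyarev, I.~Itenberg, and A.~S. Sert\"oz, \emph{Lines on quartic
surfaces}, Math. Ann. \textbf{368} (2017), 753--809.

\bibitem{Deligne}
P.~Deligne, \emph{Rel\`evement des surfaces $K3$ en caract\'eristique nulle},
Lecture Notes in Math., vol.~868, Springer, 1981, 58--79.

\bibitem{DGS}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical codes and
designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser,
1985.

\bibitem{Elkies}
N.~D. Elkies, \emph{Lattices and codes with long shadows}, Math. Res. Lett.
\textbf{2} (1995), 643--651.

\bibitem{Hirschfeld}
J.~W.~P. Hirschfeld, \emph{Finite projective spaces of three dimensions},
Oxford Univ. Press, 1985.

\bibitem{Katz}
N.~M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63}
(1979), 113--163.

\bibitem{LM}
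M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for $K3$
surfaces in positive characteristic}, arXiv:1102.3377.

\bibitem{MP}
D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and
Noether--Lefschetz theory}, arXiv:0705.1653.

\bibitem{RS64}
S.~Rams and M.~Sch\"utt, \emph{64 lines on smooth quartic surfaces}, Math.
Ann. \textbf{362} (2015), 679--698.

\bibitem{RS3}
S.~Rams and M.~Sch\"utt, \emph{112 lines on smooth quartic surfaces
(characteristic 3)}, Q. J. Math. \textbf{66} (2015), 941--951.

\bibitem{RS2}
S.~Rams and M.~Sch\"utt, \emph{At most 64 lines on smooth quartic surfaces
(characteristic 2)}, Nagoya Math. J. \textbf{232} (2018), 76--95.

\bibitem{RuSh}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type $K3$ over fields
of finite characteristic}, Current problems in mathematics, vol.~18, VINITI,
Moscow, 1981, 115--207.

\bibitem{SD}
B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math.
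\textbf{96} (1974), 602--639.

\bibitem{Segre}
B.~Segre, \emph{The maximum number of lines lying on a quartic surface},
Quart. J. Math. \textbf{14} (1943), 86--96.

\bibitem{TY}
T.~Takamatsu and S.~Yoshikawa, \emph{An explicit formula for the Artin
invariant of smooth $K3$ hypersurfaces}, arXiv:2605.06252.

\bibitem{Veniani}
D.~C. Veniani, \emph{Lines on $K3$ quartic surfaces in characteristic 3},
arXiv:1608.04209.

\end{thebibliography}

\end{document}
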